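\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A direct proof that $\p$-biLipschitz maps are quasim\"obius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Butler's theorem that $\p$-biLipschitz homeomorphisms between uniform metric spaces are quasim\"obius. One integration along a uniform curve shows that such a map is H\"older continuous in the chordal distance based at any point, and a suitable choice of this point then controls a given cross-ratio. The proof uses no Gromov hyperbolicity, geodesics, or uniformization, and it treats bounded and unbounded spaces together. We also give direct proofs of Butler's theorems comparing the uniformizations of a hyperbolic space.
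\end{abstract}

\maketitle

\section{Introduction}

Butler \cite{Bu} showed that a local condition on a homeomorphism between uniform metric spaces forces it to be quasim\"obius. The main purpose of this paper is to derive that theorem directly from the definition of a uniform curve. A second purpose is to give short proofs of the other three main theorems of \cite{Bu}.

We begin with notation. Distances in any metric space are written $|xy|$, and $B(x,r)$ is an open ball. If $\Omega$ is incomplete then $\p\Omega$ is its complement in its completion, and $d(x)$ is the distance from $x \in \Omega$ to $\p\Omega$. Given a map $f:\Omega \to \Omega'$ we put $x' = f(x)$. Expressions such as $d(x')$ are always computed in the space containing their arguments. We write $a \lesssim b$ if $a \leq Cb$ for a constant $C$ depending only on stated parameters, and $a \asymp b$ if $a \lesssim b \lesssim a$.

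\begin{defn}
Let $L \geq 0$ and $0<\la<1$. A map $f:\Omega \to \Omega'$ of incomplete metric spaces is \emph{$\p$-Lipschitz} with data $(L,\la)$ if
\begin{equation}\label{local}
\frac{|y'z'|}{d(x')} \leq L\frac{|yz|}{d(x)} \qquad \text{whenever } x \in \Omega \text{ and } y,z \in B(x,\la d(x)).
\end{equation}
A homeomorphism is \emph{$\p$-biLipschitz} with data $(L,\la)$, where $L \geq 1$, if it and its inverse both satisfy this condition.
\end{defn}

\begin{defn}
Let $A \geq 1$. A curve $\gamma:[0,\ell] \to \Omega$ from $x$ to $y$, parametrized by arclength, is \emph{$A$-uniform} if
\[
\ell \leq A|xy| \qquad\text{and}\qquad \min\{s,\ell-s\} \leq A\,d(\gamma(s)) \quad \text{for } 0 \leq s \leq \ell .
\]
An \emph{$A$-uniform space} is an incomplete, locally compact metric space in which every pair of points is joined by such a curve.
\end{defn}

\begin{defn}
Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $f:\Omega \to \Omega'$ is \emph{$\eta$-quasim\"obius} if for all distinct $x,y,z,w \in \Omega$,
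\[
[x',y',z',w'] \leq \eta([x,y,z,w]), \qquad \text{where } [x,y,z,w] = \frac{|xz||yw|}{|xy||zw|}.
\]
\end{defn}

Our main theorem is \cite[Theorem 1.4]{Bu}, with an explicit control function.

\begin{thm}\label{main}
A $\p$-biLipschitz homeomorphism with data $(L,\la)$ between $A$-uniform spaces is $\eta$-quasim\"obius with
\[
\eta(t) = C\max\{t^{\alpha},t^{1/\alpha}\}, \qquad \alpha = \frac{1}{6A^{2}L}, \quad C = C(A,L).
\]
\end{thm}

The proof in \cite{Bu} passes to the quasihyperbolic metrics, which are Gromov hyperbolic by the work of Bonk, Heinonen, and Koskela \cite{BHK}. It uniformizes these metrics, shows that the results are quasisymmetric to the original spaces, and invokes a theorem of Buyalo and Schroeder \cite{BS07} on quasi-isometries of hyperbolic spaces. Guan, Ponnusamy, and Zhou \cite{GPZ} gave a second proof, which also covers locally quasisymmetric equivalences. It combines the uniformization of \cite{BHK}, sphericalization, and a local-to-global theorem for quasisymmetric maps, in four cases according to which spaces are bounded. The model for these results is V\"ais\"al\"a's theory in Banach spaces \cite{V99}. That theory, like the recent local-to-global theorem of Luo, Rasila, Yang, and Zhou \cite[Theorem 1.8]{LRYZ}, relies on showing that quasigeodesics of the quasihyperbolic metric satisfy uniformity conditions.

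We use none of these results. In particular we never need to know that the image of a uniform curve is uniform. We only estimate its chordal length, which gives a H\"older estimate for $f$ at every basepoint. This integration is modeled on the Hardy--Littlewood theorem for uniform domains of Gehring and Martio \cite{GM85} and on Floyd's argument for extending maps to group completions \cite{F80}. The idea of converting equicontinuity of normalized maps into a distortion bound goes back at least to Beurling and Ahlfors \cite{BA56}. Local compactness serves only to ensure that $d(x)>0$.

The \emph{quasihyperbolic metric} is $k(x,y) = \inf \int_{\gamma} ds/d$, where $\gamma$ ranges over the rectifiable curves from $x$ to $y$. On the way to Theorem \ref{main} we recover \cite[Theorem 1.5]{Bu}. An elementary proof for homeomorphisms is already in \cite{GPZ}, and our argument for the converse direction is essentially theirs.

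\begin{thm}\label{transfer}
Let $f$ be a map between $A$-uniform spaces. If $f$ is $\p$-Lipschitz with data $(L,\la)$ then it is $L$-Lipschitz in the quasihyperbolic metrics. If $f$ is $H$-Lipschitz in the quasihyperbolic metrics then it is $\p$-Lipschitz with data depending only on $A$ and $H$.
\end{thm}

We turn to uniformizations. Let $X$ be a proper geodesic space that is \emph{$\delta$-hyperbolic}: each side of a geodesic triangle lies within distance $\delta$ of the union of the other two. Its Gromov boundary consists of the geodesic rays modulo bounded distance. We consider functions of the two forms
\[
b(x) = |xo|+c, \qquad b(x) = \lim_{n \to \infty}(|x\tau(n)|-n)+c,
\]
where $c \in \R$, $o \in X$, and $\tau$ is a geodesic ray. The \emph{basepoint} of $b$ is $o$ in the first case. In the second case $b$ is a \emph{Busemann function} and its basepoint is the class of $\tau$. For $\e>0$ let $X_{\e,b}$ be the set $X$ with the metric $d_{\e,b}(x,y) = \inf\int_{\gamma}e^{-\e b}\,ds$, the infimum again being over rectifiable curves from $x$ to $y$.

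\begin{defn}
The pair $(\e,b)$ is \emph{$(K,M)$-admissible} if the following hold.
\begin{enumerate}
\item (Rough starlikeness) Every point of $X$ is within distance $K$ of a geodesic ray or line starting from the basepoint of $b$.
\item (Gehring--Hayman) Every geodesic $\gamma$ joining points $x,y \in X$ satisfies $\int_{\gamma}e^{-\e b}\,ds \leq M d_{\e,b}(x,y)$.
\end{enumerate}
\end{defn}

\begin{thm}\label{uniformizations}
If $(\e,b)$ and $(\e',b')$ are $(K,M)$-admissible then the identity map $X_{\e,b} \to X_{\e',b'}$ is $\p$-biLipschitz and $\eta$-quasim\"obius with $\eta(t) = C\max\{t,t^{\e'/\e}\}$. The data and $C$ depend only on $\delta,K,M,\e,\e'$.
\end{thm}

Since $t \leq \max\{t^{\e'/\e},t^{\e/\e'}\}$, this contains \cite[Theorem 1.9]{Bu}. Here we claim no new idea: our proof is a condensed, self-contained version of Butler's.

For the last theorem we write $X_{\e,o}$ and $d_{\e,o}$ for the space and metric built from $b_{o}(x) = |xo|$. Let $b$ be a Busemann function with basepoint $\omega$. The rays representing $\omega$ have a common limit in $\p X_{\e,o}$, which we also call $\omega$. The \emph{inversion} $X_{\e,o}^{\omega}$ and the \emph{sphericalization} $\hat X_{\e,b}^{o}$ of Buckley, Herron, and Xie \cite{BHX08} are given by metrics on $X$ that agree up to a factor of $4$ with, respectively,
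\begin{equation}\label{operations}
\frac{d_{\e,o}(x,y)}{d_{\e,o}(x,\omega)\,d_{\e,o}(y,\omega)}
\qquad\text{and}\qquad
\frac{d_{\e,b}(x,y)}{(1+d_{\e,b}(x,o))(1+d_{\e,b}(y,o))}.
\end{equation}

\begin{thm}\label{inversion}
Suppose that $b(o) = 0$ and that $(\e,b_{o})$ and $(\e,b)$ are $(K,M)$-admissible. Then the identity maps $X_{\e,b} \to X_{\e,o}^{\omega}$ and $X_{\e,o} \to \hat X_{\e,b}^{o}$ are biLipschitz. Consequently their targets are uniform and both maps are $\p$-biLipschitz and quasisymmetric. All constants and control functions depend only on $\delta,K,M,\e$.
\end{thm}

The listed consequences make up \cite[Theorem 1.11]{Bu}. The stronger biLipschitz assertion reflects the relation between Gromov products based at $o$ and at $\omega$ found in \cite[Chapter 3]{BS07}.

Section \ref{sec:quasi} contains the basic estimates on curves and the proof of Theorem \ref{transfer}. The H\"older estimate is proved in Section \ref{sec:sphere}. In Section \ref{sec:main} we deduce Theorem \ref{main}, and then prove Theorems \ref{uniformizations} and \ref{inversion} by a separate argument.

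\section{Quasihyperbolization}\label{sec:quasi}

Let $\Omega$ be $A$-uniform and let $g$ be a $1$-Lipschitz function on $\Omega$ with $g \geq d$. Any curve $\gamma:[0,\ell] \to \Omega$ starting at $x$ and parametrized by arclength satisfies
\begin{equation}\label{any curve}
g(\gamma(s)) \leq g(x)+s .
\end{equation}
If $\gamma$ is $A$-uniform and $s \leq \ell/2$ then $s \leq Ag(\gamma(s))$, so we have the reverse inequality
\begin{equation}\label{uniform curve}
g(x)+s \leq g(\gamma(s))+2s \leq 3A\,g(\gamma(s)).
\end{equation}
The case $g = d$ gives the classical estimates of Gehring--Palka \cite{GP76} and Gehring--Osgood \cite{GO79}. Put
\[
j(x,y) = \log\left(1+\frac{|xy|}{d(x)}\right)+\log\left(1+\frac{|xy|}{d(y)}\right).
\]

\begin{lem}\label{jk}
We have $\log(1+|xy|/d(x)) \leq k(x,y) \leq 3A^{2}j(x,y)$ for all $x,y \in \Omega$. In particular $j \leq 2k$.
\end{lem}

\begin{proof}
By \eqref{any curve}, $k(x,y) \geq \int_{0}^{|xy|}ds/(d(x)+s)$, which is the lower bound. By \eqref{uniform curve}, the integral of $1/d$ over the first half of an $A$-uniform curve from $x$ to $y$ is at most
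\[
3A\log\left(1+\frac{A|xy|}{d(x)}\right) \leq 3A^{2}\log\left(1+\frac{|xy|}{d(x)}\right).
\]
The second half is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Suppose $f$ satisfies \eqref{local} and $\gamma$ is parametrized by arclength. Then $f \circ \gamma$ is a Lipschitz curve whose speed at time $s$ is at most $L\,d(f(\gamma(s)))/d(\gamma(s))$. Hence for every continuous $\varphi \geq 0$ on $\Omega'$,
\begin{equation}\label{change}
\int_{f \circ \gamma}\varphi\,\frac{ds}{d} \leq L\int_{\gamma}(\varphi \circ f)\,\frac{ds}{d}.
\end{equation}
Taking $\varphi = 1$ proves the first claim.

If $y,z \in B(x,d(x)/2)$ then $|yz| \leq d(x)$, and $d(y)$, $d(z)$ are within a factor of $2$ of $d(x)$. So Lemma \ref{jk} gives $C_{0} = C_{0}(A) \geq 1$ such that
\begin{equation}\label{small}
C_{0}^{-1}\frac{|yz|}{d(x)} \leq k(y,z) \leq C_{0}\frac{|yz|}{d(x)}.
\end{equation}
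Now let $f$ be $H$-Lipschitz for $k$ and put $\la = 1/(3C_{0}(H+1))$. If $y \in B(x,\la d(x))$ then $k(x',y') \leq 1/3$, so $|x'y'| \leq (e^{1/3}-1)d(x') < d(x')/2$ by Lemma \ref{jk}. Thus for $y,z \in B(x,\la d(x))$ we may apply \eqref{small} in both spaces, and we obtain \eqref{local} with $L = C_{0}^{2}H$.
\end{proof}

\section{Sphericalizing at an arbitrary point}\label{sec:sphere}

Let $f:\Omega \to \Omega'$ and $\alpha$ be as in Theorem \ref{main}. Until that theorem is proved, implied constants depend only on $A$ and $L$.

Multiplying either metric by a constant affects neither the hypotheses nor the cross-ratios. Given $p \in \Omega$ we may therefore \emph{normalize at $p$}, that is, rescale so that $d(p) = d(p') = 1$. We then put
\[
\br{x} = 1+|px|, \qquad \sigma(x,y) = \frac{|xy|}{\br{x}\br{y}} \leq 1,
\]
and make the same definitions in $\Omega'$ with $p'$ in place of $p$. This is the chordal distance used by Bonk and Kleiner \cite{BK02}; we will not need it to be a metric. The function $\br{\cdot}$ is $1$-Lipschitz and at least $d$, so \eqref{any curve} and \eqref{uniform curve} apply to it.

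\begin{prop}\label{holder}
After normalizing at any $p \in \Omega$, we have for all $x,y \in \Omega$,
\[
\sigma(x,y)^{1/\alpha} \lesssim \sigma(x',y') \lesssim \sigma(x,y)^{\alpha}.
\]
\end{prop}

\begin{proof}
The left inequality is the right inequality for $f^{-1}$, so we prove the right one. In both spaces put $h(z) = d(z)/\br{z}^{2}$. Since $|d(z)-1| \leq |pz|$ we have $d(z)+|pz| \asymp \br{z}$, and therefore
\[
e^{-j(p,z)} = \frac{d(z)}{\br{z}(d(z)+|pz|)} \asymp h(z).
\]
The same holds in $\Omega'$. By Lemma \ref{jk} and Theorem \ref{transfer},
\[
j(p,z) \leq 2k(p,z) \leq 2Lk(p',z') \leq \alpha^{-1}j(p',z').
\]
Hence $h(z') \lesssim h(z)^{\alpha}$ for all $z \in \Omega$.

Let $\gamma$ be an $A$-uniform curve from $x$ to $y$. We may assume $\br{x'} \leq \br{y'}$, so that $\br{x'}+|x'y'| \leq 3\br{y'}$. Then \eqref{any curve} and \eqref{change} give
\[
\frac{\sigma(x',y')}{3} \leq \frac{|x'y'|}{\br{x'}(\br{x'}+|x'y'|)} = \int_{0}^{|x'y'|}\frac{ds}{(\br{x'}+s)^{2}} \leq \int_{f \circ \gamma}h\,\frac{ds}{d} \lesssim \int_{\gamma}h^{\alpha}\,\frac{ds}{d}.
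\]
On the first half of $\gamma$ we have $d(\gamma(s)) \geq s/A$, and $\br{\gamma(s)} \gtrsim \br{x}+s$ by \eqref{uniform curve}. As $\alpha<1$, this half contributes to the last integral at most a constant times
\[
\int_{0}^{A|xy|}\frac{s^{\alpha-1}\,ds}{(\br{x}+s)^{2\alpha}}
= \frac{1}{\br{x}^{\alpha}}\int_{0}^{A|xy|/\br{x}}\frac{u^{\alpha-1}\,du}{(1+u)^{2\alpha}}
\lesssim \frac{1}{\br{x}^{\alpha}}\min\left\{1,\frac{|xy|}{\br{x}}\right\}^{\alpha},
\]
where we used that the second integrand is at most $\min\{u^{\alpha-1},u^{-\alpha-1}\}$. Finally,
\[
\min\left\{1,\frac{|xy|}{\br{x}}\right\} \leq \frac{2|xy|}{\br{x}+|xy|} \leq \frac{2|xy|}{\br{y}},
\]
so the contribution is $\lesssim \sigma(x,y)^{\alpha}$. The second half of $\gamma$ is estimated in the same way with $x$ and $y$ exchanged.
\end{proof}

\section{The main theorems}\label{sec:main}

\subsection{Cross-ratios}
It remains to choose the basepoint.

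\begin{proof}[Proof of Theorem \ref{main}]
Applying both directions of Theorem \ref{transfer} to $f$ and $f^{-1}$, we see that $f$ is also $\p$-biLipschitz with data $(L_{1},\la_{1})$ depending only on $A$ and $L$.

Let $Q = \{x,y,z,w\}$ consist of four distinct points, and put $t = [x,y,z,w]$ and $t' = [x',y',z',w']$. Choose a three-point set $T \subset Q$ of least diameter $r$. Join two points of $T$ at distance $r$ by an $A$-uniform curve, let $p$ be its arclength midpoint, and normalize at $p$. In the rescaled metric $r \leq 2Ad(p) = 2A$, and $|pu| \leq 2Ar$ for $u \in T$. Thus for $u \in T$ and $v \in Q$ we have $\br{u} \asymp 1$ and $\br{v} \asymp 1+|uv|$, whence
\begin{equation}\label{truncate}
\sigma(u,v) \asymp \min\{1,|uv|\}.
\end{equation}
This covers all six pairs in $Q$, since each of them meets $T$. The factors $\br{\cdot}$ cancel in a cross-ratio, so
\[
t = \frac{N}{D}, \qquad N = \sigma(x,z)\sigma(y,w), \quad D = \sigma(x,y)\sigma(z,w),
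\]
and likewise for $t'$.

Suppose first that $r > \la_{1}/(4AL_{1})$. Call a pair in $Q$ \emph{short} if its distance is less than $r/2$. By \eqref{truncate}, $\sigma \asymp 1$ on each pair that is not short. Two different short pairs cannot share a point, by the minimality of $r$. But each pair occurring in $N$ shares a point with each pair occurring in $D$. Hence $D \asymp 1$ or $N \asymp 1$. In either case Proposition \ref{holder} gives
\[
t' \lesssim \frac{N^{\alpha}}{D^{1/\alpha}} \lesssim \max\{t^{\alpha},t^{1/\alpha}\}.
\]

Suppose now that $r \leq \la_{1}/(4AL_{1})$, and let $u \in T$, $v \in Q$. Then $|pu| \leq \la_{1}/(2L_{1})$, so $|p'u'| \leq \la_{1}/2$ by \eqref{local}. In particular \eqref{truncate} also holds for $u',v'$. If $|uv|<\la_{1}/2$ then $u,v \in B(p,\la_{1})$, and so $|u'v'| \leq L_{1}|uv|$. Therefore
\[
\min\{1,|u'v'|\} \lesssim \min\{1,|uv|\},
\]
this being trivial when $|uv| \geq \la_{1}/2$. The same argument for $f^{-1}$ gives the reverse inequality. Thus $\sigma(u',v') \asymp \sigma(u,v)$ for all six pairs, and $t' \asymp t \leq \max\{t^{\alpha},t^{1/\alpha}\}$.
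\end{proof}

\subsection{Uniformizations}
The remaining two theorems follow from estimates due to Bonk, Heinonen, and Koskela \cite{BHK} for distance functions and to Butler \cite{Bu20} for Busemann functions. We include their proof. Let $X$ be a proper geodesic $\delta$-hyperbolic space. From now on $|xy|$ is the distance in $X$, $d_{\e,b}(x)$ is the distance to the boundary in $X_{\e,b}$, and
\[
(x|y)_{b} = \tfrac12(b(x)+b(y)-|xy|).
\]

\begin{lem}\label{estimates}
If $(\e,b)$ is $(K,M)$-admissible then $X_{\e,b}$ is uniform, the identity map $X \to X_{\e,b}$ is a homeomorphism, and
\begin{equation}\label{formulas}
d_{\e,b}(x,y) \asymp e^{-\e(x|y)_{b}}\min\{1,|xy|\}, \qquad d_{\e,b}(x) \asymp e^{-\e b(x)}.
\end{equation}
All constants depend only on $\delta,K,M,\e$.
\end{lem}

\begin{proof}
Put $\rho = e^{-\e b}$. Since $b$ is $1$-Lipschitz, integration along curves from $x$ gives
\begin{equation}\label{harnack}
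1-e^{-\e|xy|} \leq \frac{\e\, d_{\e,b}(x,y)}{\rho(x)} \leq e^{\e|xy|}-1.
\end{equation}
So the identity map is a homeomorphism. Next, if $u$ lies on a geodesic from $x$ to $y$ then
\begin{equation}\label{convex}
0 \leq b(u)-\max\{b(x)-|xu|,\,b(y)-|yu|\} \leq 2\delta.
\end{equation}
The lower bound holds because $b$ is $1$-Lipschitz. For the upper bound it suffices, by adding constants and taking limits, to treat $b = b_{o}$. After exchanging $x$ and $y$ if necessary, $u$ is within $\delta$ of a point $v$ on a geodesic from $x$ to $o$. Then $|uo| \leq \delta+|xo|-|xv| \leq |xo|-|xu|+2\delta$.

Let $\gamma:[0,\ell] \to X$ be a geodesic from $x$ to $y$ and put $m = b(x)-(x|y)_{b} \in [0,\ell]$. For $u = \gamma(s)$ the maximum in \eqref{convex} equals $(x|y)_{b}+|s-m|$, so
\begin{equation}\label{profile}
\rho(\gamma(s)) \asymp e^{-\e(x|y)_{b}}e^{-\e|s-m|}.
\end{equation}
Integrating and using the Gehring--Hayman condition gives the first formula in \eqref{formulas}.

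Given $x$, take a ray or line $\beta$ starting from the basepoint of $b$, with its parameter shifted so that $|x\beta(0)| \leq K$. Then $b(\beta(s)) \geq b(\beta(0))+s-2\delta$ for $s \geq 0$. This is clear if the basepoint is in $X$. Otherwise $b(\beta(-n)) \to -\infty$, and it follows from \eqref{convex} with $u = \beta(0)$ and endpoints $\beta(-n)$, $\beta(s)$. Hence $\int_{0}^{\infty}\rho(\beta(s))\,ds \lesssim \rho(x)$. As $\beta(s)$ has no limit in $X$, it converges to a point of $\p X_{\e,b}$, and with \eqref{harnack} we get $d_{\e,b}(x) \lesssim \rho(x)$. Conversely, a sequence converging to a point of $\p X_{\e,b}$ leaves every bounded subset of the proper space $X$, so \eqref{harnack} gives $d_{\e,b}(x) \geq \rho(x)/\e$.

Finally, by \eqref{profile} the integral of $\rho \circ \gamma$ over $[0,s]$ if $s \leq m$, or over $[s,\ell]$ if $s \geq m$, is $\lesssim \rho(\gamma(s)) \asymp d_{\e,b}(\gamma(s))$. Together with the Gehring--Hayman condition this shows that $\gamma$ is a uniform curve in $X_{\e,b}$.
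\end{proof}

\begin{proof}[Proof of Theorem \ref{uniformizations}]
Constants depend on $\delta,K,M,\e,\e'$. By \eqref{formulas} and \eqref{harnack} there is a constant $\la \in (0,1)$ such that $d_{\e,b}(x,y)<\la d_{\e,b}(x)$ implies $|xy| \leq 1$, and likewise for $(\e',b')$. When $|xy|,|xz| \leq 1$, the formulas \eqref{formulas} give
\[
\frac{d_{\e,b}(y,z)}{d_{\e,b}(x)} \asymp |yz| \asymp \frac{d_{\e',b'}(y,z)}{d_{\e',b'}(x)}.
\]
So the identity map is $\p$-biLipschitz.

Let $t$ and $t'$ be the cross-ratios of $x,y,z,w$ in the two metrics. The values of $b$ and $b'$ cancel when we substitute \eqref{formulas}, leaving $t \asymp e^{\e\Delta+\Gamma}$ and $t' \asymp e^{\e'\Delta+\Gamma}$ with
\[
\Delta = \tfrac12(|xz|+|yw|-|xy|-|zw|), \qquad
\Gamma = \log\frac{\min\{1,|xz|\}\min\{1,|yw|\}}{\min\{1,|xy|\}\min\{1,|zw|\}}.
\]
If $|\Delta| \leq 1$ then $t' \asymp t$. Otherwise $\Delta\Gamma \geq 0$, because the triangle inequality gives
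\[
-\min\{|xy|,|zw|\} \leq \Delta \leq \min\{|xz|,|yw|\}.
\]
Then $\e'\Delta+\Gamma$ lies between $\e\Delta+\Gamma$ and $\frac{\e'}{\e}(\e\Delta+\Gamma)$, so $t' \lesssim \max\{t,t^{\e'/\e}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inversion}]
Constants depend on $\delta,K,M,\e$. Put $\psi(x) = e^{-\e(|xo|-b(x))/2}$. By \eqref{formulas},
\[
d_{\e,o}(x,y) \asymp \psi(x)\psi(y)\,d_{\e,b}(x,y).
\]
Let $\tau$ be the ray defining $b$. Since $b(o) = 0$ we have $(x|\tau(n))_{b_{o}} \to (|xo|-b(x))/2$, and so $d_{\e,o}(x,\omega) \asymp \psi(x)$ by \eqref{formulas}. Also $d_{\e,b}(x,o) \asymp \psi(x)^{-1}\min\{1,|xo|\}$ and $1 \leq \psi(x)^{-1} \leq e^{\e|xo|}$, so $1+d_{\e,b}(x,o) \asymp \psi(x)^{-1}$. The two expressions in \eqref{operations} are therefore comparable to $d_{\e,b}(x,y)$ and $d_{\e,o}(x,y)$ respectively, which is the biLipschitz assertion.

A $C$-biLipschitz homeomorphism extends to the completions, and changes distances, lengths, and distances to the boundary by a factor of at most $C$. It is thus $\p$-biLipschitz with data $(C^{2},1/2)$ and quasisymmetric with control function $C^{2}t$, and it carries an $A$-uniform space to a $C^{2}A$-uniform space. Since $X_{\e,b}$ and $X_{\e,o}$ are uniform by Lemma \ref{estimates}, the remaining assertions follow.
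\end{proof}

\begin{thebibliography}{99}

\bibitem{BA56} A.~Beurling and L.~Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. \textbf{96} (1956), 125--142.

\bibitem{BHK} M.~Bonk, J.~Heinonen, and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BK02} M.~Bonk and B.~Kleiner, \emph{Rigidity for quasi-M\"obius group actions}, J. Differential Geom. \textbf{61} (2002), 81--106.

\bibitem{BHX08} S.~Buckley, D.~Herron, and X.~Xie, \emph{Metric space inversions, quasihyperbolic distance, and uniform spaces}, Indiana Univ. Math. J. \textbf{57} (2008), 837--890.

\bibitem{Bu} C.~Butler, \emph{Uniformization, $\partial$-biLipschitz maps, sphericalization, and inversion}, arXiv:2008.06806.

\bibitem{Bu20} C.~Butler, \emph{Uniformizing Gromov hyperbolic spaces with Busemann functions}, arXiv:2007.11143.

\bibitem{BS07} S.~Buyalo and V.~Schroeder, \emph{Elements of asymptotic geometry}, European Mathematical Society, Z\"urich, 2007.

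\bibitem{F80} W.~Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. \textbf{57} (1980), 205--218.

\bibitem{GM85} F.~W. Gehring and O.~Martio, \emph{Lipschitz classes and quasiconformal mappings}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 203--219.

\bibitem{GO79} F.~W. Gehring and B.~G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. \textbf{36} (1979), 50--74.

\bibitem{GP76} F.~W. Gehring and B.~P. Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{GPZ} T.~Guan, S.~Ponnusamy, and Q.~Zhou, \emph{A note on $\partial$-bilipschitz mappings in quasiconvex metric spaces}, arXiv:2202.07505.

\bibitem{LRYZ} Q.~Luo, A.~Rasila, Z.~Yang, and Q.~Zhou, \emph{On the inverse problem of weakly quasisymmetric mappings in quasiconvex metric spaces}, arXiv:2612.16491.

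\bibitem{V99} J.~V\"ais\"al\"a, \emph{The free quasiworld. Freely quasiconformal and related maps in Banach spaces}, Banach Center Publ. \textbf{48} (1999), 55--118.

\end{thebibliography}

\end{document}
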